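\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sG}{\mathcal{G}}
\newtheorem{Theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{defn}{Definition}

\begin{document}

\title[A Kelley-type theorem for asymptotic dimension]{A Kelley-type theorem for asymptotic dimension and applications to excluded induced minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{asymptotic dimension, Assouad--Nagata dimension, induced minors, fat minors, hereditarily indecomposable continua}
\thanks{2020 {\em Mathematics Subject Classification.} Primary: 05C83, 51F30; Secondary: 54F45, 54F15}

\begin{abstract}
We show that if the asymptotic dimension of a class of graphs remains finite when arbitrary connected sets are coned off, then its Assouad--Nagata dimension is at most two. We deduce that the graphs which exclude a fixed string graph $H$ as an induced minor have Assouad--Nagata dimension at most two, which is sharp for every nonplanar $H$. The case of a complete graph gives the known bound for minor-closed classes without the graph minor structure theorem. For fat minors, we reduce the question whether there is a universal bound on the dimension to the question whether the dimension is finite.
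\end{abstract}

\maketitle

\section{Introduction}

It is a classical fact that collapsing connected sets can raise dimension without limit. Results of Kelley \cite{Ke} and Bing \cite{Bi} combine to give the following.

\begin{thm}
Every compact metric space of dimension at least three contains a continuum which admits an open map with connected fibers onto an infinite dimensional continuum.
\end{thm}

We prove a large-scale counterpart for graphs. A class $\sG$ of graphs has {\em asymptotic dimension} at most $n$ if for every $r$ there is an $M$ such that each $G\in\sG$ has a coloring with $n+1$ colors whose monochromatic $r$-components have diameter at most $M$. If $M$ can be taken linear in $r$, then $\sG$ has {\em Assouad--Nagata dimension} at most $n$.

Bonamy, Bousquet, Esperet, Groenland, Liu, Pirot and Scott \cite{Bo} proved that every proper minor-closed class has asymptotic dimension at most two. Distel \cite{Di} and Liu \cite{Li} obtained the same bound for Assouad--Nagata dimension. These proofs rest on the structure theorem of Robertson and Seymour.

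It is asked in \cite{Bo} whether one constant bounds the asymptotic dimension of every class that excludes a {\em fat} minor. Such classes include those which exclude an induced minor, where no structure theorem is available. Hickingbotham \cite{Hi} obtained the bound two for hereditary classes of bounded degree. With no bound on the degree, the closest result is that of Hickingbotham, Illingworth, Micek and Walczak \cite{HIMW}. They prove that the Assouad--Nagata dimension is finite for each class which excludes a planar graph as a fat minor or a string graph as an induced minor. (A {\em string graph} is the intersection graph of finitely many curves in the plane. Planar graphs and complete graphs are examples.) To our knowledge, no bound independent of the excluded string graph was known. We obtain the optimal one.

\smallskip
\noindent{\bf Theorem \ref{main}.} {\em Let $H$ be a string graph. The class of graphs with no induced minor isomorphic to $H$ has Assouad--Nagata dimension at most two. If $H$ is not planar, its asymptotic and Assouad--Nagata dimensions both equal two.}
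\smallskip

The passage from a finite bound to the bound two uses nothing about minors. A {\em coning} of $G$ is a graph obtained by turning some connected sets of vertices, which may overlap, into cliques. In the third section we prove:

\smallskip
\noindent{\bf Theorem \ref{Kelley}.} {\em Suppose that every coning of $G$ has an $m$-coloring whose monochromatic components have diameter at most $M$. Then the conings of $G$, including $G$ itself, have Assouad--Nagata dimension at most two, with a constant depending only on $m$ and $M$.}
\smallskip

The method is that of the Hurewicz-type theorem of Bell and Dranishnikov \cite{BD}: dimension is bounded by producing a Lipschitz map whose fibers have low dimension. At each scale we map $G$ to the plane so that the connected pieces of the fibers are bounded. The first coordinate comes from a function with hereditarily indecomposable fibers. The second is assembled over the nerve of a cover from ingredients at widely separated scales, as the maps in \cite{BD} are. The use of Whitney levels in hereditarily indecomposable sets goes back to Kelley. Our second coordinate is a discrete relative of the functions in Bula's theorem on open maps \cite{Bu}; see also \cite{LR, LS}.

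The fourth section verifies the hypothesis of Theorem \ref{Kelley} when a string graph is excluded. We cannot quote \cite{HIMW} for this, because coning creates new induced minors. The argument is an iterated layering in the manner of Klein, Plotkin and Rao \cite{KPR}, a method which Lee \cite{Le} brought to intersection graphs of connected sets.

The last section contains the applications. We do not answer the question of \cite{Bo} for all excluded graphs. We do show that finiteness is the only remaining issue:

\smallskip
\noindent{\bf Theorem \ref{fat}.} {\em Let $H$ be a graph. If for every $K$ the class of graphs with no $K$-fat $H$ minor has finite asymptotic dimension, then each of these classes has Assouad--Nagata dimension at most two.}

\section{Asymptotic Dimension and Conings}

Graphs are finite unless stated otherwise, and carry the path metric. A set of vertices is {\em connected} if it induces a connected subgraph. Its diameter is always measured in the whole graph. The {\em $r$-components} of a subset of a metric space are the classes of points joined within the subset by chains with steps of length at most $r$. The subset is {\em $r$-connected} if there is one class. We write $\osc_S f$ for $\max_S f-\min_S f$.

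A graph is {\em $(m,M)$-colorable} if it has an $m$-coloring whose monochromatic components have diameter at most $M$. Here $m,M$ are positive integers. The power $G^r$ joins vertices at distance at most $r$. Thus $G^r$ is $(m,M)$-colorable exactly when $G$ has an $m$-coloring whose monochromatic $r$-components have diameter at most $rM$.

\begin{defn}
Let $\sD$ be a family of connected sets in $G$. The {\em coning} of $G$ along $\sD$ is obtained by joining every two vertices that lie in a common member of $\sD$. The members of $\sD$, the edges of $G$ and the single vertices are called {\em regions}. We call $G$ {\em $(m,M)$-stable} if all of its conings are $(m,M)$-colorable.
\end{defn}

\begin{Lemma}\label{closure}
Let $G'$ be a coning of $G$. Then every power of $G'$ is a coning of $G$. If $G$ is $(m,M)$-stable, then $G'$ is $(m,3M)$-stable.
\end{Lemma}

\begin{proof}
The graph $(G')^r$ is the coning of $G$ along the unions of chains of at most $r$ regions in which consecutive regions meet.

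Let $G''$ be a coning of $G'$. For each set $D$ coned off in passing from $G'$ to $G''$, let $D^+$ be the union of the regions that meet $D$. It is connected in $G$. Let $G^+$ be the coning of $G$ along the regions and the sets $D^+$. Then $G^+$ contains $G''$, and the ends of an edge of $G^+$ are at distance at most $3$ in $G''$. So an $(m,M)$-coloring of $G^+$ is an $(m,3M)$-coloring of $G''$.
\end{proof}

The only case of the Hurewicz principle that we need is that of maps to the plane, where it has a short direct proof.

\begin{Proposition}\label{plane}
Let $g_1,g_2$ be real functions on the vertices of $G$, each changing by at most $1/100$ along every edge. Then $G$ has a $3$-coloring such that $\osc g_1\le 1/2$ and $\osc g_2\le 1/2$ on each monochromatic component.
\end{Proposition}

\begin{proof}
Put $Z_c=\frac c6+\frac12\mathbb Z$ for $c=0,1,2$. A real number is within $1/100$ of at most one $Z_c$. So we can give each vertex $v$ a color $c$ such that both $g_1(v)$ and $g_2(v)$ are more than $1/100$ away from $Z_c$. Along an edge with both ends of color $c$, neither function passes a point of $Z_c$.
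\end{proof}

Let $Q=[0,1]^m$, with the maximum norm $|\cdot|$. The next proposition lets us work in this fixed compact space.

\begin{Proposition}\label{cube}
Let $G$ be $(m,M)$-stable and let $k\ge1$ be an integer. There is a map $F:V(G)\to Q$ which changes by at most $1/k$ along edges, such that every connected set $S$ with $\diam F(S)\le1/2$ has diameter at most $(2M+1)k$.
\end{Proposition}

\begin{proof}
By Lemma \ref{closure} there are color classes $V_1,\dots,V_m$ whose $2k$-components have diameter at most $2kM$. Put $F_i(v)=\min\{1,d(v,V_i)/k\}$. Some $F_i$ vanishes at a point of $S$, so $S$ lies within $k/2$ of $V_i$. The nearest points of $V_i$ to two adjacent vertices of $S$ are at most $k+1$ apart. Hence $S$ lies within $k/2$ of a single $2k$-component.
\end{proof}

A continuum is {\em indecomposable} if it is not the union of two proper subcontinua. We use one result from continuum theory, which strengthens a theorem of Bing.

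\begin{thm}\cite{Lev, Kr}
Every compact metric space admits a continuous map to $[0,1]$ such that every continuum contained in a fiber is indecomposable.
\end{thm}

Fix such a map $\beta:Q\to[0,1]$. If two continua in a fiber of $\beta$ meet, then their union is indecomposable, so one of them contains the other.

We also fix a Whitney function. Choose a dense sequence $q_1,q_2,\dots$ in $Q$, and for a nonempty closed set $K\subset Q$ put
\[
\mu(K)=\sum_{n\ge1}2^{-n}\osc_{x\in K}|x-q_n|.
\]
Then $\mu(K)\le\diam K$, and $\mu$ is $2$-Lipschitz for the Hausdorff distance $d_H$. Moreover $\mu(K)<\mu(K')$ whenever $K\subsetneq K'$, as one sees by taking $q_n$ close to a point of $K'\setminus K$. The space of nonempty closed subsets of $Q$ is compact, so there is a $\tau>0$ such that
\begin{equation}\label{tau}
\diam K\ge 1/2\quad\text{implies}\quad\mu(K)\ge\tau.
\end{equation}
The objects $\beta$, $\mu$ and $\tau$ depend only on $m$.

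\section{An Asymptotic Kelley Theorem}

We prepare the proof with two lemmas. Call a finite set $K\subset Q$ a {\em $\delta$-thread} if it is $\delta$-connected, $\osc_K\beta\le\delta$, and $\tau\le\mu(K)\le\tau+\delta$. The first lemma says that threads which come close anywhere are close everywhere.

\begin{Lemma}\label{thread}
For every $\eta>0$ there is a $\delta>0$ such that any two $\delta$-threads $K,K'$ with $\min\{|x-x'|:x\in K,\ x'\in K'\}\le\delta$ satisfy $d_H(K,K')\le\eta$.
\end{Lemma}

\begin{proof}
Otherwise take counterexamples with $\delta\to0$ and pass to Hausdorff limits $K,K'$. These are continua, they meet, and $\beta$ is constant on each of them. So one contains the other. Since $\mu(K)=\mu(K')=\tau$, they are equal. This contradicts $d_H(K,K')\ge\eta$.
\end{proof}

The second lemma constructs a function which varies slowly, but varies by a definite amount on every large connected set where $\beta\circ F$ is almost constant.

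\begin{Lemma}\label{second}
Given $m$ and $M$, there are $\delta>0$ and $k_0$ with the following property. Let $G$ be $(m,M)$-stable, and let $F:V(G)\to Q$ change by at most $1/k_0$ along edges. Then there is a function $\phi:V(G)\to\mathbb R$ such that
\begin{enumerate}
\item $\phi$ changes by at most $1/100$ along edges;
\item $\osc_S\phi\ge1$ for every connected set $S$ with $\osc_S(\beta\circ F)\le\delta$ and $\diam F(S)\ge1/2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put
\[
\lambda=10^{m+3},\qquad \Lambda=2\lambda M,\qquad \ell_i=10^{-mi}\tau\quad(1\le i\le m),\qquad \eta=\frac{\ell_m}{4(\Lambda+1)}.
\]
Take $\delta$ from Lemma \ref{thread}. Choose $k_0$ so that $\epsilon=1/k_0$ satisfies $\Lambda\epsilon\le\delta$ and $\lambda\epsilon\le\ell_m$.

Let $\sD$ consist of all connected sets $D$ for which $F(D)$ is a $\delta$-thread. Every set $S$ as in (2) contains a member of $\sD$. To see this, grow a connected subset of $S$ one vertex at a time. The value of $\mu$ on its image starts at $0$, increases by at most $2\epsilon\le\delta$ at each step, and reaches $\tau$ by \eqref{tau}. So it suffices to prove that $\osc_D\phi\ge1$ for $D\in\sD$.

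Let $G'$ be the coning of $G$ along $\sD$, with metric $d'$. By Lemma \ref{closure}, it has color classes $V_1,\dots,V_m$ whose $2\lambda$-components have $d'$-diameter at most $\Lambda$. For each such component $U$, choose a member $D_U\in\sD$ that meets $U$ and a point $p_U\in F(D_U)$. If no member meets $U$, choose $p_U\in Q$ arbitrarily.

We claim that
\begin{equation}\label{common}
\text{if $D\in\sD$ meets $U$, then $F(D)$ has a point within $\ell_m/4$ of $p_U$.}
\end{equation}
Indeed, $D$ is joined to $D_U$ by a path in $G'$ of length at most $\Lambda$. Each edge of this path is an edge of $G$ or lies in a member of $\sD$. This gives a sequence of at most $\Lambda+2$ members of $\sD$, from $D$ to $D_U$, in which consecutive members are at distance at most $\Lambda$ in $G$. Their images are at distance at most $\Lambda\epsilon\le\delta$. By Lemma \ref{thread}, $d_H(F(D),F(D_U))\le(\Lambda+1)\eta=\ell_m/4$, as claimed.

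We now define $\phi$. If $d'(v,V_i)\ge\lambda$, put $h_i(v)=0$. Otherwise the vertices of $V_i$ at distance less than $\lambda$ from $v$ lie in a single $2\lambda$-component $U$, and we put
\[
h_i(v)=\Big(1-\frac{d'(v,V_i)}{\lambda}\Big)\min\Big\{1,\frac{|F(v)-p_U|}{\ell_i}\Big\}.
\]
Thus $0\le h_i\le1$. Let
\[
\phi=3\cdot10^m\sum_{i=1}^m10^{-i}h_i.
\]
Suppose $d'(u,v)\le1$. If both vertices are at distance less than $\lambda$ from $V_j$, they determine the same component $U$. If not, both values of $h_j$ are at most $1/\lambda$. In either case
\begin{equation}\label{lip}
|h_j(u)-h_j(v)|\le\frac1\lambda+\frac{|F(u)-F(v)|}{\ell_j}.
\end{equation}
For an edge of $G$ the right side is at most $2/\lambda$, and (1) follows.

Let $D\in\sD$. Pick a vertex of $D$, let $i$ be its color, and let $U$ be its $2\lambda$-component. All of $D$ is within $d'$-distance $1$ of this vertex. By \eqref{common} there is a $u\in D$ with $|F(u)-p_U|\le\ell_i/4$. The set $F(D)$ is $\epsilon$-connected and has diameter at least $\tau\ge2\ell_i$. So there is also a $v\in D$ with $\ell_i\le|F(v)-p_U|\le\ell_i+\epsilon$. Then
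\[
h_i(v)-h_i(u)\ge\frac34-\frac1\lambda
\qquad\text{and}\qquad |F(u)-F(v)|\le2\ell_i.
\]
The terms with $j>i$ have small coefficients. The terms with $j<i$ hardly distinguish $u$ from $v$, since \eqref{lip} gives $|h_j(u)-h_j(v)|\le1/\lambda+2\cdot10^{-m}$. Therefore
\begin{align*}
\sum_j10^{-j}\big(h_j(v)-h_j(u)\big)
&\ge10^{-i}\Big(\frac34-\frac1\lambda\Big)-\frac{10^{-i}}9-\frac19\Big(\frac1\lambda+2\cdot10^{-m}\Big)\\
&\ge\frac{10^{-i}}3.
\end{align*}
Hence $\phi(v)-\phi(u)\ge1$.
\end{proof}

\begin{Theorem}\label{Kelley}
For all $m$ and $M$ there is a $C$ such that, if $G$ is $(m,M)$-stable, then for every $r\ge1$ each coning of $G$ has a $3$-coloring whose monochromatic $r$-components have diameter at most $Cr$.
\end{Theorem}

\begin{proof}
We first show that an $(m,M)$-stable graph $G$ is $(3,M')$-colorable, where $M'$ depends only on $m$ and $M$. Take $\delta$ and $k_0$ from Lemma \ref{second}. Choose $k\ge k_0$ so that $|x-y|\le1/k$ implies $|\beta(x)-\beta(y)|\le\delta/100$. Let $F$ be given by Proposition \ref{cube} and $\phi$ by Lemma \ref{second}.

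Apply Proposition \ref{plane} to $g_1=(\beta\circ F)/\delta$ and $g_2=\phi$. On a monochromatic component $S$ we have $\osc_S(\beta\circ F)\le\delta$ and $\osc_S\phi<1$. By Lemma \ref{second}, $\diam F(S)<1/2$. So $S$ has diameter at most $M'=(2M+1)k$.

Now let $G'$ be a coning of $G$. By Lemma \ref{closure}, each power $(G')^r$ is $(m,3M)$-stable. The first part of the proof shows that it is $(3,C)$-colorable, with $C$ depending only on $m$ and $M$.
\end{proof}

\noindent{\bf Remark:} The number two cannot be lowered. Planar grids have asymptotic dimension two, and they are uniformly stable by Theorem \ref{stable} below. The constant $C$ comes from a compactness argument, and we have no estimate for it.

\section{Iterated Mappings to the Line}

Two sets of vertices are {\em anticomplete} if they are disjoint and no edge joins them. A graph $H$ is an {\em induced minor} of $G$ if $G$ contains disjoint connected sets, indexed by the vertices of $H$, two of which are joined by an edge exactly when the corresponding vertices are adjacent. We show that an unstable graph contains the following configuration, and then find all string graphs inside it.

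\begin{defn}
An {\em $(n,T)$-array} in $G$ consists of connected sets $A_i$, the {\em rows}, and connected sets $X_i^j$, the {\em blocks}, for $2\le i\le n$ and $1\le j\le T$, such that:
\begin{enumerate}
\item[(a)] the rows are pairwise anticomplete;
\item[(b)] $X_i^j$ is disjoint from $A_i$, has a neighbor in $A_i$, and is anticomplete to the other rows;
\item[(c)] $X_i^j$ meets $X_{i+1}^j$ for $i<n$, and is anticomplete to $X_l^j$ if $|i-l|\ge2$;
\item[(d)] blocks with different upper indices are at distance at least $3$.
\end{enumerate}
The blocks with upper index $j$ form the $j$-th {\em column}.
\end{defn}

\begin{Proposition}\label{array}
For all $n,T\ge2$ there is an $M$ such that every graph with no $(n,T)$-array is $(2^n,M)$-stable.
\end{Proposition}

\begin{proof}
Let $G'$ be a coning of $G$, with metric $d$. Balls and distances refer to $d$. Paths, neighbors and connectedness refer to $G$ unless we say otherwise.

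For $\Omega\subset V(G)$, let $d_\Omega$ be the path metric on $\Omega$ in which one step is a path that lies in $\Omega$ and in a single region. Then $d\le d_\Omega$. If $\Omega$ contains a ball centered at $y$, then $d_\Omega(y,\cdot)=d(y,\cdot)$ on that ball, because the regions along a geodesic from $y$ stay in the ball.

Let $f=d_\Omega(o,\cdot)$. A vertex with $f=a>0$ is joined to a vertex with $f=a-1$ by a path in $\Omega$ and in one region. On this path $f$ takes only the values $a$ and $a-1$. Stop at the first vertex with $f=a-1$, and repeat. We obtain a path to $o$, called a {\em descent}, on which $f$ never increases and which uses one region for each drop of $f$. In particular the sublevel sets of $f$ are connected.

\smallskip
{\em The coloring.} Put $w_i=20^{n+1-i}$, $\rho=7w_0$ and $M=T(2\rho+3)$. Start with a component $Y_0$ of $G'$ and with $\Omega_1=V(G)$. Suppose that $Y_{i-1}$ is connected in $G'$ and that $\Omega_i$ contains its $w_{i-1}$-neighborhood. Choose $o_i\in Y_{i-1}$ and put $f_i=d_{\Omega_i}(o_i,\cdot)$. This function is finite on $Y_{i-1}$ and changes by at most $1$ along edges of $G'$ in $Y_{i-1}$. Divide $Y_{i-1}$ according to the parity of $f_i$, and let $Y_i$ be any $G'$-component of either part. On $Y_i$ the function $f_i$ has a constant value $c_i$. Put
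\[
\Omega_{i+1}=\{x\in\Omega_i:\ |f_i(x)-c_i|\le w_i,\text{ and all neighbors of $x$ lie in }\Omega_i\}.
\]
Since $w_i+1\le w_{i-1}$, this set contains the $w_i$-neighborhood of $Y_i$. So the process can be continued in every $Y_i$.

After $n$ steps each vertex has received $n$ parities. These form a $2^n$-coloring of $G'$ whose monochromatic components are the sets $Y_n$. Suppose that some $Y_n$ has diameter greater than $M$. We construct an array from the sequence $Y_0\supset\dots\supset Y_n$ which leads to it.

\smallskip
{\em The rows.} Since $\diam Y_n\le2c_i$, we have $c_i>\rho$. So
\[
A_i=\{x\in\Omega_i: f_i(x)\le c_i-6w_{i-1}\}
\]
is nonempty and connected. By the definition of $\Omega_{i+1}$,
\begin{equation}\label{sep}
\text{$\Omega_{i+1}$ is anticomplete to $V(G)\setminus\Omega_i$ and to $\{x\in\Omega_i:f_i(x)\le c_i-w_i-2\}$.}
\end{equation}
In particular $A_i$ is anticomplete to $\Omega_{i+1}$, which contains all later rows. This gives (a).

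\smallskip
{\em The columns.} Let $v\in Y_n$ and put $a_{n+1}=v$. For $i=n,n-1,\dots,1$, follow a descent for $f_i$ from $a_{i+1}\in\Omega_{i+1}$. Let $a_i$ be its first vertex with $f_i=c_i-3w_{i-1}$. Let $P_i$ be the part of the descent from $a_{i+1}$ to $a_i$, and let $L_i$ be the part from $a_i$ to the last vertex before $A_i$.

Since $f_i(a_{i+1})\le c_i+w_i$, we have $d(a_{i+1},a_i)\le4w_{i-1}$. Summing gives $d(v,a_i)\le5w_{i-1}$. It follows that all the paths $P_i$ and $L_i$ lie within $\rho$ of $v$. For $2\le i\le n$ put
\[
X_i=L_i\cup P_{i-1}\subset\Omega_{i-1}.
\]
This set is connected through $a_i$, it has a neighbor in $A_i$, and consecutive sets $X_i$ meet.

We claim that $X_i$ is disjoint from $A_i$ and anticomplete to $\Omega_{i+1}$. For $L_i$ this follows from its definition and \eqref{sep}. Split $P_{i-1}$ into the initial part $P'$ on which $f_{i-1}\ge c_{i-1}-w_{i-1}$ and the remainder. The remainder lies outside $\Omega_i$, so the claim holds for it by \eqref{sep}.

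The path $P'$ is made of at most $2w_{i-1}+1$ subpaths, each in one region. So its vertices and their neighbors are within $7w_{i-1}+2\le w_{i-2}$ of $v$, and thus lie in $\Omega_{i-1}$. Hence $P'\subset\Omega_i$. Consequently its vertices are within $2w_{i-1}+1$ of $a_i$ in the metric $d_{\Omega_i}$, and
\[
c_i-5w_{i-1}-1\le f_i\le c_i-w_{i-1}+1\qquad\text{on }P'.
\]
The left inequality keeps $P'$ out of $A_i$. The right one, with \eqref{sep}, makes it anticomplete to $\Omega_{i+1}$. This proves the claim.

The set $\Omega_{i+1}$ contains $A_l$ for $l>i$ and $X_l$ for $l\ge i+2$. So $X_i$ is anticomplete to these. It is anticomplete to $A_l$ for $l\le i-2$ because $X_i\subset\Omega_{l+1}$. It is anticomplete to $A_{i-1}$ because $L_i\subset\Omega_i$ and $f_{i-1}\ge c_{i-1}-3w_{i-2}$ on $P_{i-1}$. Thus the sets $X_i$ satisfy (b) and (c).

Finally, $Y_n$ is connected in $G'$ and has diameter greater than $M$. So it contains $T$ vertices at mutual distance at least $2\rho+3$. Their columns satisfy (d), and we have an $(n,T)$-array.
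\end{proof}

A row may pass the columns in a complicated order, and may return to each of them many times. The next lemma straightens one row. It is allowed to use the blocks of discarded columns.

\begin{Lemma}\label{row}
Let $t\ge3$ and $T\ge6t^2(t+1)$. Let $A$ be a connected set, and let $X^1,\dots,X^T$ be connected sets disjoint from $A$, at mutual distance at least $3$, each with a neighbor in $A$. Then there are distinct indices $j_1,\dots,j_t$ with the following property. For every nonempty interval $J\subset\{1,\dots,t\}$ there is a connected set
\[
S\subset A\cup\bigcup_{j\notin\{j_1,\dots,j_t\}}X^j
\]
which has a neighbor in $X^{j_a}$ if and only if $a\in J$.
\end{Lemma}

\begin{proof}
Give a vertex of $A$ the label $j$ if it has a neighbor in $X^j$. No vertex has two labels. Define a graph $\Gamma$ on the labels by joining $j$ and $j'$ if some path in $A$ has ends labeled $j$ and $j'$ and carries no other label. The labels along any path in $A$, with consecutive repetitions deleted, form a walk in $\Gamma$. So $\Gamma$ is connected.

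Suppose that some subtree of $\Gamma$ has at least $t$ leaves. Take $t$ of them as $j_1,\dots,j_t$. Let $S$ be the union of the sets $X^j$ for the non-leaves $j$, of paths representing the tree edges between non-leaves, and of paths representing the tree edges at the leaves $j_a$ with $a\in J$. This set is as required.

Suppose there is no such subtree. Then each level of a breadth-first search tree has fewer than $t$ vertices, so $\Gamma$ has a geodesic $P$ with at least $6t(t+1)$ vertices. Fewer than $t$ vertices outside $P$ have a neighbor on $P$, and each has at most three. Hence $P$ contains $2t+1$ consecutive vertices $g_{-t},\dots,g_t$ with no neighbors outside $P$.

Take a path in $A$ from the label $g_t$ to the label $g_0$, and keep the part starting at the last occurrence of $g_t$ or $g_{-t}$. By symmetry we may assume that it starts at $g_t$. Its labels form a walk along $P$ from $g_t$ to $g_0$. Put $j_a=g_a$ for $1\le a\le t$. For $J=[a,b]$, let $S$ be the subpath ending at the first occurrence of $g_a$ and starting at the last occurrence of $g_b$ up to that point. Its labels are exactly $g_a,\dots,g_b$.
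\end{proof}

\begin{Proposition}\label{string}
For every string graph $H$ there are $n$ and $T$ such that every graph with an $(n,T)$-array has $H$ as an induced minor.
\end{Proposition}

\begin{proof}
Thicken the curves representing $H$ to connected open sets with the same intersection pattern. In each of them choose a finite connected union of horizontal and vertical segments, with at least one of each kind. We can do this so that the unions belonging to adjacent vertices cross. After lengthening and moving the segments slightly, no two lie on one line. Let $H'$ be the intersection graph of all the segments. Then $H$ is obtained from $H'$ by contracting connected sets, so it suffices to find $H'$ as an induced minor.

Say there are $s$ horizontal segments, numbered from bottom to top, and $t$ vertical segments, numbered from left to right. We may assume $t\ge3$. Put $N=s\cdot t!$ and $n=2N$. Let $T$ be obtained from $t$ by applying the function $x\mapsto6x^2(x+1)$ a total of $N$ times.

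Apply Lemma \ref{row} to the rows $A_2,A_4,\dots,A_{2N}$ in turn, each time with the blocks in that row of the columns retained so far. The conclusion of the lemma passes to subsets of the retained indices, with the induced order. So we end with $t$ columns, and each even row gives an order on them for which the conclusion holds. Some $s$ even rows $i_1<\dots<i_s$ give the same order. Renumber the retained columns $1,\dots,t$ accordingly.

For the $l$-th horizontal segment, let $J_l$ be the interval of those $j$ for which the line through the $j$-th vertical segment meets it. Let $S_l$ be the set given by Lemma \ref{row} for the row $i_l$ and the interval $J_l$. For the $j$-th vertical segment, let $b$ and $b'$ be the numbers of the lowest and highest horizontal segments that it meets, and put
\[
R_j=\bigcup_{i_b\le i\le i_{b'}}X_i^j.
\]

By (a)--(d), all these sets are connected and disjoint. The sets $R_j$ are pairwise anticomplete. So are the sets $S_l$, because they lie in distinct even rows and their blocks. Finally, $S_l$ has a neighbor in $R_j$ exactly when $j\in J_l$ and $b\le l\le b'$. This is the condition for the two segments to meet.
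\end{proof}

Propositions \ref{array} and \ref{string} give the following.

\begin{Theorem}\label{stable}
For every string graph $H$ there are $m$ and $M$ such that every graph which does not have $H$ as an induced minor is $(m,M)$-stable.
\end{Theorem}

\section{Dimension Theorems for Excluded Minors}

\begin{Theorem}\label{main}
Let $H$ be a string graph. The graphs which do not have $H$ as an induced minor, together with all their conings, form a class of Assouad--Nagata dimension at most two. If $H$ is not planar, the graphs which do not have $H$ as an induced minor have asymptotic dimension and Assouad--Nagata dimension exactly two.
\end{Theorem}

\begin{proof}
The upper bound follows from Theorems \ref{stable} and \ref{Kelley}. If $H$ is not planar, the class contains all square grids, which have asymptotic dimension two \cite{Gr}.
\end{proof}

\noindent{\bf Remark:} The same bound holds for an infinite graph $G$ with no induced minor $H$. A finite set $W$ of vertices lies in a finite induced subgraph containing geodesics between its points. Coloring this subgraph gives a coloring of $W$ with the required bound in the metric of $G$. A failure of the bound is witnessed by a finite chain, so compactness gives a coloring of $G$.

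\smallskip
Complete graphs are string graphs, and a complete graph is an induced minor exactly when it is a minor. We therefore recover the theorem of Distel and Liu, with a proof that does not use the structure theorem.

\begin{Corollary}\cite{Di, Li}
Every proper minor-closed class has Assouad--Nagata dimension at most two.
\end{Corollary}

Conings of planar graphs are covered as well. For these the bound is already known, since Davies \cite{Da} has shown that string graphs are quasi-isometric to planar graphs.

We end with fat minors. A {\em $K$-fat $H$ minor} in $G$ is a family of connected subgraphs $B_v$ and $P_e$, indexed by the vertices and edges of $H$. It is required that $P_e$ meet $B_v$ when $v$ is an end of $e$, and that every other pair of these subgraphs be at distance at least $K$.

\begin{Theorem}\label{fat}
Let $H$ be a graph. If for every $K$ the class of graphs with no $K$-fat $H$ minor has finite asymptotic dimension, then each of these classes has Assouad--Nagata dimension at most two.
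\end{Theorem}

\begin{proof}
Let $G$ have no $K$-fat $H$ minor, and let $G'$ be a coning of $G$. Suppose that $G'$ has a $(K+2)$-fat $H$ minor. Add to each of its subgraphs one region containing each of its edges. The resulting sets are connected in $G$, and each lies within distance $1$ in $G'$ of the original subgraph. Distances in $G$ are at least those in $G'$, so these sets form a $K$-fat $H$ minor in $G$. This is a contradiction.

Thus all conings of $G$ lie in the class of graphs with no $(K+2)$-fat $H$ minor. By hypothesis, there are $m$ and $M$ for which all graphs in that class are $(m,M)$-colorable. So $G$ is $(m,M)$-stable, and Theorem \ref{Kelley} applies.
\end{proof}

\begin{Corollary}
The following statements are equivalent.
\begin{enumerate}
\item For all $H$ and $K$, the graphs with no $K$-fat $H$ minor have finite asymptotic dimension.
\item One constant bounds the asymptotic dimension of all these classes.
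\item All these classes have Assouad--Nagata dimension at most two.
\end{enumerate}
\end{Corollary}

Statement (2) is the affirmative answer to the question of \cite{Bo}, and statement (1) is the problem studied in \cite{HIMW}.

\end{document}
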